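# The Collection Axioms in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gylterud's iterative sets model Myhill's constructive set theory in homotopy type theory, with the identity type as equality and with truncated quantifiers. We show that no choice of model makes it possible to add either collection axiom of CZF. Homotopy type theory does not prove that there is any structure, of any size, satisfying the basic axioms and Strong Collection, nor one satisfying the basic axioms and Subset Collection. In particular, it does not prove that CZF has a model in this sense. With propositional resizing, Subset Collection becomes available, but one still cannot prove that there is a well-founded model of bounded Collection.

## 1 Introduction

Aczel (1978) interpreted the constructive set theory CZF in type theory by reading equality as bisimulation and the existential quantifier as a Σ-type. Homotopy type theory suggests another reading, in which equality is the identity type and every formula is a mere proposition. Gylterud (2016) showed that on this reading the type $V$ of iterative sets models Myhill's constructive set theory, and that $V$ is equivalent to the cumulative hierarchy of the book "Homotopy Type Theory" (Univalent Foundations Program 2013). He obtained the truncated forms of Strong Collection and Subset Collection only from further principles about the universe.

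The gap is also discussed by Eleftheriadis (2021), and the construction was extended to higher type levels by Gylterud and Stenholm (2023). The closest result to ours is due to Swan (2019). He announced that set-theoretic and type-theoretic forms of collection and fullness fail in cubical sets, over a metatheory with Brouwer's continuity principle. The unprovability of the two axioms for the standard hierarchy should therefore be credited to him.

This leaves the possibility that $V$ is the wrong structure, and that an inner model, a term model or a structure in a higher universe would do better. In this text we exclude all of these. Let $\mathsf B$ be the basic set theory of Definition 2:2, which $V$ satisfies.

- **Theorem 5:4.** There is a model of homotopy type theory in which no ∈-structure satisfies $\mathsf B$ and Strong Collection, and none satisfies $\mathsf B$ and Subset Collection.
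- **Theorem 6:2.** There is a model of homotopy type theory with propositional resizing in which no well-founded ∈-structure satisfies $\mathsf B$ and bounded Collection.

The first theorem makes no assumption on the size of the structure, on its well-foundedness, or on its natural numbers. Whether well-foundedness can be dropped from the second is left open.

### 1.1 One relation, total for two reasons

Picture a Kripke model with a root and two leaves, and a proposition $p$ which holds at both leaves but not at the root. Suppose that the root can see whether a formula $\psi(a)$ holds at the first leaf. Relate $a$ to $1$ if it does, and relate $a$ to $0$ if it does not or if $p$ holds.

At the root this relation is total because the root has decided $\psi(a)$. At the leaves it is total because $p$ holds. It is not functional, so Replacement says nothing about it. A collection axiom, however, gathers the decisions of the root into a set, and that set persists to the first leaf. The leaf then has a comprehension principle which is too strong for a predicative theory.

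Adding a root to Kripke models is a technique of Smoryński (1973), applied to set theories by Iemhoff and Passmann (2022). Friedman and Ščedrov (1985) separated Replacement from Collection in intuitionistic set theory, and Swan (2014) used Subset Collection to show that CZF lacks the existence property. The type-theoretic way of adding a root is gluing (Shulman 2015; Kaposi, Huber and Sattler 2019; Coquand, Huber and Sattler 2022).

### 1.2 Outline

Section 2 fixes the set theories. Section 3 constructs the glued models and describes truth in them. Section 4 proves a fact about second-order arithmetic, which Section 5 uses to prove the first theorem. Section 6 treats propositional resizing.

### 1.3 Notation

- $\mathsf{HoTT}$ is intensional Martin-Löf type theory with $\Pi$, $\Sigma$, identity types, $0$, $1$, $+$, $\mathbb N$, W-types and cumulative univalent universes $U_0,U_1,\dots$. Every span in $U_k$ has a pushout in $U_k$, given by its universal property.
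- Truncations and set quotients are definable in $\mathsf{HoTT}$ (Rijke 2017), so each universe meets Gylterud's assumptions. We impose no judgemental computation rules for higher inductive types.
- A *model* of $\mathsf{HoTT}$ is a category with families with this structure. A closed type *holds* in it if it has a closed term.
- $\mathsf{CTT}$ is the cubical type theory of Cohen, Coquand, Huber and Mörtberg (2018), with identity types, W-types, a hierarchy of universes, and the pushouts of Coquand, Huber and Mörtberg (2018). It interprets $\mathsf{HoTT}$.
- $\mathsf{ZFC}^+$ is ZFC with infinitely many inaccessible cardinals. Our metatheory is ZFC with an inaccessible above infinitely many others.

## 2 Models where quantifiers are truncated

In this section we say what a model of set theory is, and which axioms are at stake.

**Definition 2:1.** An *∈-structure* is a mere set $M$, in any universe, with a merely propositional binary relation $\in$. First-order formulas are read with the identity type as equality and with truncated $\exists$ and $\vee$. This is Gylterud's translation $\tau$. The structure is *well-founded* if ∈-induction holds for all families of mere propositions in its universe.

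**Definition 2:2.** The intuitionistic theory $\mathsf B$ consists of Extensionality, Pairing, Union, bounded Separation, Replacement, Exponentiation, the existence of a least inductive set $\omega$, and induction on $\omega$ for all formulas. We consider three further principles.

- *Strong Collection:* if $\forall x\in a\,\exists y\,\varphi$, then there is $b$ with $\forall x\in a\,\exists y\in b\,\varphi$ and $\forall y\in b\,\exists x\in a\,\varphi$.
- *Bounded Collection:* if $\forall x\in a\,\exists y\,\varphi$ and $\varphi$ is bounded, then there is $b$ with $\forall x\in a\,\exists y\in b\,\varphi$.
- *Fullness:* for all $a,b$ there is $c$ such that every total relation $R\subseteq a\times b$ includes a total relation belonging to $c$.

Fullness follows from Subset Collection, applied to $a$ and $a\times b$. CZF proves $\mathsf B$ and all three principles. In $\mathsf B$ one can form products, make definitions by recursion on $\omega$, and interpret Heyting arithmetic. Arithmetical formulas become bounded formulas with the parameters $\omega,+,\times$.

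**Lemma 2:3** (in $\mathsf{HoTT}$). Let $M$ satisfy $\mathsf B$. Every $\Sigma_1$ sentence of arithmetic which holds in $\mathbb N$ holds in $M$. If $M$ is well-founded, then the numerals give an isomorphism from $\mathbb N$ to the natural numbers of $M$.

*Proof:* By induction on $\mathbb N$, the numeral map is injective, preserves $+$ and $\times$, and has an initial segment of $\omega$ as its image. It therefore preserves $\Sigma_1$ sentences. In $\mathsf B$, every element of $\omega$ is zero or the successor of one of its own elements. If $M$ is well-founded, ∈-induction then shows that every element of $\omega$ is a numeral. ∎

**Remark 2:4.** Nothing is gained by interpreting equality as a merely propositional congruence, since the quotient is an ∈-structure satisfying the same sentences. Aczel's model escapes our results because its quantifiers are not truncated.

## 3 Adding a root

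In this section we place a classical root below two models of $\mathsf{HoTT}$.

The root is the simplicial model (Kapulkin and Lumsdaine 2021), with types presented as presheaves on categories of elements. It has inductive families (van den Berg and Moerdijk 2015) and satisfies excluded middle (Kapulkin and Lumsdaine 2020). Its universes have pushouts in our sense: a fibrewise homotopy pushout of small fibrations has fibres of small homotopy type, so its minimal model is small.

### 3.1 Framed models

**Definition 3:1.** Let $\mathcal E$ be a countable model of $\mathsf{HoTT}$ with a cosimplicial context $\Delta^\bullet$ such that $\Delta^0$ is terminal. Put $F\Gamma:=\mathrm{Hom}(\Delta^\bullet,\Gamma)$. For a type $A$ over $\Gamma$, let $FA$ be the family over $F\Gamma$ whose elements over $\gamma:\Delta^n\to\Gamma$ are the terms of $A\gamma$. We call $\mathcal E$ *framed* if every $FA$ is a Kan fibration, and a trivial one whenever $A$ is contractible.

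The operation $F$ acts on terms, commutes with substitution and preserves context extension up to isomorphism. For closed $A$, the vertices of $FA$ are the closed terms of $A$. A product of two framed models is framed.

**Example 3:2.** Let $\mathfrak M$ be a countable model of $\mathsf{ZFC}^+$, possibly nonstandard. The simplicial model constructed inside $\mathfrak M$ is framed by the simplices of standard dimension, since the lifting conditions in each such dimension hold in $\mathfrak M$.

**Lemma 3:3.** The term model of $\mathsf{CTT}$, extended by countably many constants of closed types, is framed.

*Proof:* We build simplices from the connections, in the spirit of Kapulkin and Voevodsky (2020). Put
$$\Delta^n:=\bigl(i_0,\dots,i_n:\mathbb I,\ (i_0=1)\vee\dots\vee(i_n=1)\bigr).$$
A monotone map $f$ acts by the substitution $i_j:=\bigvee_{f(l)=j}i_l$. The context $\Delta^0$ is terminal, and the $j$-th face of $\Delta^n$ is its restriction to $i_j=0$. Terms on a collection of faces which agree on the intersections form a system, and hence a partial term.

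Let $A$ be a type over $\Delta^n$, with $n\geq1$. A $k$-th horn is a partial term $u$ of $A$ on $\varphi:=\bigvee_{j\ne k}(i_j=0)$. We extend it by two compositions in a direction $s$.

First restrict to $i_k=1$, and let $h_s$ replace each $i_j$, for $j\ne k$, by $s\wedge i_j$. Then $h_s$ preserves $\varphi$, $h_1$ is the identity, and $h_0$ is the $k$-th vertex, where $\varphi$ holds. So
$$v:=\mathsf{comp}^s\,(Ah_s)\,[\varphi\mapsto uh_s]\,(uh_0)$$
is a term of $A$ on $i_k=1$ which agrees with $u$ on $\varphi$.

Next, on all of $\Delta^n$, let $g_s$ replace $i_k$ by $i_k\vee(1-s)$. Then $g_s$ preserves $\varphi$, $g_1$ is the identity, and $g_0$ lands in $i_k=1$. So $\mathsf{comp}^s\,(Ag_s)\,[\varphi\mapsto ug_s]\,(vg_0)$ fills the horn.

Finally, every partial term of a contractible type extends to a total term (Cohen et al. 2018). Applying this to $\bigvee_j(i_j=0)$ fills boundaries. ∎

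### 3.2 The glued model

We use the language of the simplicial model and suppress contexts. A term former of $\mathcal E$ and its image under $F$ are written in the same way.

**Definition 3:4.** Let $\mathcal E$ be framed. A type of the *glued model* $\mathcal G$ is a type $A$ of $\mathcal E$ together with a simplicial family of types $A'$ over $FA$. Contexts are defined likewise. A term is a term $t$ of $\mathcal E$ together with a term of $A'(Ft)$. We call the types $A'a$ the *fibres*, and write $|A|:=\sum_{a:FA}A'a$.

The next proposition is an instance of gluing. Kaposi, Huber and Sattler (2019) give the strict construction for categories with families, and the argument for univalence is that of Shulman (2015).

**Proposition 3:5.** $\mathcal G$ is a model of $\mathsf{HoTT}$, and the projection to $\mathcal E$ preserves all the structure.

*Proof:* Based path types are contractible, so their images under $F$ are contractible. Hence $F$ preserves identity types up to equivalence. It follows that $F$ preserves mere propositions and equivalences.

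Products, sums and universes are given by
$$\begin{aligned}
\textstyle(\prod_{A}B)'\,f&:=\textstyle\prod_{(a,a'):|A|}B'(a,a')(f\,a),\\
\textstyle(\sum_{A}B)'\,(a,b)&:=\textstyle\sum_{a':A'a}B'(a,a')\,b,\\
U_k'\,X&:=F(\mathrm{El})\,X\to U_k .
\end{aligned}$$
For each inductive type, including the identity type, take the inductive family with one constructor over each constructor of $\mathcal E$. For instance, $W'(\sup a\,f)$ has a constructor with arguments $a':A'a$ and $f':\prod_{(b,b'):|B(a,a')|}W'(f\,b)$. The eliminator is that of $\mathcal E$ in the first component, and induction on the family in the second. The computation rules hold because $F$ respects judgemental equality.

With this definition $\sum_{v:|A|}|u=_Av|$ is contractible. So $|u=_Av|$ is equivalent to the identity type of $|A|$, and its fibre over a path $q$ consists of the dependent paths over $q$. Unfolding the definitions gives the following, in any context.

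> (∗) A type of $\mathcal G$ is contractible, or a mere proposition, exactly when its first component and all its fibres are. A map is an equivalence exactly when its first component and its maps on fibres are. In each case, the fibre over a proof of the property in $\mathcal E$ is equivalent to the fibrewise property.

For univalence we must show that $\sum_{Y:U_k}X\simeq Y$ is contractible. Its first component is contractible, and so is the image of that component under $F$. It therefore suffices to consider the fibre over $(X,\mathrm{id})$. By (∗) this is $\sum_{Y'}\prod_x(X'x\simeq Y'x)$, which is contractible by univalence in simplicial sets.

Given a span $A\leftarrow C\to B$ in $\mathcal G$, let $D$ be the pushout of the first components, and let $P$ be the pushout of $|A|\leftarrow|C|\to|B|$. The image of the cocone on $D$ induces a map $h:P\to FD$. Let $D'$ be its family of homotopy fibres. This stays in the universe of the span, and the cocone on $P$ lifts the cocone on $D$ to $\mathcal G$.

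Consider the map from $D\to X$ to the type of cocones on $X$. Its first component is an equivalence. On the fibre over $f$, it is the map from $\prod_{w:P}X'(f(h\,w))$ to the corresponding dependent cocones. This is an equivalence because $P$ is a pushout. Now apply (∗). ∎

### 3.3 Truth at the root

From now on $\mathcal E=\mathcal E_1\times\mathcal E_2$, where the *leaves* $\mathcal E_1,\mathcal E_2$ are framed models in which $0$ does not hold. A *point* of a closed type $X$ of $\mathcal G$ is a closed term of $X$, that is, a vertex of $|X|$. For a closed mere proposition $P$, write $\Vdash P$ if it holds in $\mathcal G$, and $\Vdash_iP$ if its projection holds in $\mathcal E_i$.

**Lemma 3:6.** Let $X$ be a closed type, and let $P,Q$ be mere propositions.

1. $\Vdash P$ implies $\Vdash_iP$ for $i=1,2$.
2. $\Vdash\exists(x:X)\,P(x)$ if and only if $\Vdash P(x)$ for some point $x$. Likewise, $\Vdash P\vee Q$ if and only if $\Vdash P$ or $\Vdash Q$.
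3. $\Vdash\prod_{x:X}P(x)$ if and only if this product holds at both leaves and $\Vdash P(x)$ for every point $x$. In particular, $\Vdash P\to Q$ if and only if the implication holds at both leaves and $\Vdash P$ implies $\Vdash Q$.
4. Every point of $\mathbb N$ is equal in $\mathcal G$ to a numeral.

*Proof:* Part 1 is given by the projection. The inductive families give $|\mathbb N|\simeq\mathbb N$ and $|X+Y|\simeq|X|+|Y|$. The first of these proves part 4.

For part 2 it now suffices to show that a closed type $Y$ has a point if $\|Y\|$ has one. Consider the glued type whose first component is the truncation in $\mathcal E$, and whose fibres are all $\|\,|Y|\,\|$. It is a mere proposition by (∗), and $Y$ maps to it. So a point of $\|Y\|$ shows that the Kan complex $|Y|$ is nonempty.

For the nontrivial direction of part 3, let $f$ be a proof of the product in $\mathcal E$. We need a section of the family $P'(x,x')(f\,x)$ over $|X|$. By (∗) this is a family of mere propositions. At each vertex $(x,x')$, the hypothesis gives an element of $P'(x,x')\,q$ for some $q$. We can transport it to $f\,x$, because $F$ preserves mere propositions. The family is thus a Kan fibration with contractible fibres, and has a section. ∎

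## 4 Comprehension without parameters

The root will only supply comprehension for formulas whose parameters it can name. In this section we show that this loses no arithmetical strength.

**Definition 4:1.** Let $\mathsf Z_2$ be classical second-order arithmetic. Its subtheory $\mathsf Z_2^-$ has induction for all formulas, arithmetical comprehension with arbitrary parameters, and comprehension for all formulas $\theta(n)$ with no free variable other than $n$.

Number parameters may be allowed in the last scheme, by pairing and arithmetical comprehension. The equiconsistency of $\mathsf Z_2$ with its parameter-free part is due to Friedman (1981); see Kanovei and Lyubetsky (2022) for further references. We include a proof of the form we need, by a Skolem hull argument modelled on Gödel's for $L$.

**Proposition 4:2.** Every arithmetical theorem of $\mathsf Z_2$ is a theorem of $\mathsf Z_2^-$.

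*Proof:* Fix a model of $\mathsf Z_2^-$. "Number" and "set" refer to this model, and sets are compared extensionally. A set is *definable* if it is the unique set satisfying some formula whose parameters are numbers. Comprehension holds for all formulas whose set parameters are definable.

An *ordered family* is a linearly ordered collection of sets. Together with all the numbers, it is a structure for the language of $\mathsf Z_2$ extended by the order on sets. It is *coded* if a single set lists its members without repetition and gives their order. A coded family is *well-ordered* if every nonempty set of indices has a least element in this order. For each formula, truth in a coded family is arithmetical in the code.

A proof in $\mathsf Z_2$ needs only the basic axioms, the induction axiom for sets, and finitely many instances of comprehension. Include among these the instance which gives the empty set. It suffices to find a coded family satisfying these instances. Suppose there is none.

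For a coded well-ordered family $\mathbb A$, take the first instance which fails in $\mathbb A$, with the lexicographically least parameters for which it fails. Let $\operatorname{next}\mathbb A$ be the set which it defines over $\mathbb A$. Then $\operatorname{next}\mathbb A\notin\mathbb A$, and there is one formula $\nu(n)$, without parameters, such that
$$\operatorname{next}\mathbb A=\{n\mid\mathbb A\models\nu(n)\}.$$
Let $\nu^{<Z}$ be $\nu$ with its set quantifiers restricted to the predecessors of $Z$, and put
$$\mathsf{Tow}:=\forall Z\,\forall n\,(n\in Z\leftrightarrow\nu^{<Z}(n)),\qquad \mathsf{Stop}:=\exists Z\,\forall n\,(n\in Z\leftrightarrow\nu(n)).$$
A *tower* is a coded well-ordered family satisfying $\mathsf{Tow}$. Appending $\operatorname{next}\mathbb A$ to a tower $\mathbb A$ gives a tower.

Of any two towers, one is an initial segment of the other. Indeed, at the first place where they differ, which exists by arithmetical comprehension, both would have to continue with the same next set. So the union $\mathcal T$ of all towers is an ordered family, given by formulas without parameters. The towers are the segments $\mathcal T_{<Y}$ for $Y\in\mathcal T$, and $\operatorname{next}\mathcal T_{<Y}=Y$. Every coded subfamily of $\mathcal T$ is well-ordered, as one sees by comparing it with a tower containing a given member.

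Let $\Phi$ be the finite set of subformulas of $\mathsf{Tow}$ and $\mathsf{Stop}$, written with $\neg,\wedge,\exists$. For each formula $\exists Z\,\varphi$ in $\Phi$, introduce a partial Skolem function which selects the least witness. Skolem terms are built from these functions and from numbers, and are coded by numbers. The *hull* of a family consists of the values of these terms. If least witnesses exist whenever witnesses do, then the hull agrees with the family on $\Phi$, by the Tarski–Vaught test.

*Step 1.* Let $Y\in\mathcal T$. The hull of $\mathcal T_{<Y}$ is coded, by arithmetical comprehension. It satisfies $\mathsf{Tow}$, and its next set is $Y$. Hence it is all of $\mathcal T_{<Y}$. So if $Y$ is definable, Skolem terms give a definable code for $\mathcal T_{<Y}$, and all predecessors of $Y$ are definable. The definable members of $\mathcal T$ therefore form an initial segment $\mathcal D$, which satisfies $\mathsf{Tow}$. We do not claim that $\mathcal D$ is given by a formula.

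*Step 2.* For each formula $\varphi$ there is a formula $\varphi^*$ of second-order arithmetic such that, for set parameters in $\mathcal D$, we have $\mathcal D\models\varphi$ exactly when $\varphi^*$ holds. The atomic cases are clear, and $*$ commutes with connectives and number quantifiers. Let $(\exists Z\,\varphi)^*$ say that there is a least $Z\in\mathcal T$ satisfying $\varphi^*$.

Such a least $Z$ is definable, so it lies in $\mathcal D$ and is the least witness there. Conversely, let $Y\in\mathcal D$ be a witness. In the definable code of $\mathcal T_{<Y}$, the indices of members satisfying $\varphi^*$ form a set. This set is empty or has a least element, so a least $Z$ exists. This also shows that $\mathcal D$ has least witnesses, and that its Skolem functions are given by formulas without parameters.

*Step 3.* Use these formulas to express "the Skolem term $t$ has the value $Z$", by asserting the existence of a finite sequence of values for the subterms. By induction, values are unique. Each value is thus definable from the number $t$, and lies in $\mathcal D$. The hull $\mathbb H$ of $\mathcal D$ has a definable code, by comprehension without parameters. It satisfies $\mathsf{Tow}$, so it is a tower.

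The set $\operatorname{next}\mathbb H$ is then a definable member of $\mathcal T$, so it lies in $\mathcal D$. Since $\mathbb H$ and $\mathcal D$ agree on $\nu$, this set witnesses $\mathsf{Stop}$ in $\mathcal D$. Hence $\mathbb H$ satisfies $\mathsf{Stop}$, which says that $\operatorname{next}\mathbb H\in\mathbb H$. This is a contradiction. ∎

## 5 Neither collection axiom has a model

In this section we choose the leaves, and show that either collection axiom would make the first leaf prove the consistency of $\mathsf{CTT}$.

### 5.1 The leaves

We use one result from proof theory.

**Fact 5:1.** $\mathsf Z_2$ proves $\mathrm{Con}(\mathsf{CTT})$.

The cubical set model interprets $\mathsf{CTT}$ in CZF with a hierarchy of inaccessible sets (Cohen et al. 2018; Coquand, Huber and Mörtberg 2018; Aczel 1999). That theory has the strength of Martin-Löf type theory with W-types and universes, which lies well below $\Pi^1_2$-comprehension (Aczel 1999; Rathjen 2017).

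**Lemma 5:2.** There are $\Sigma_1$ sentences $\alpha_1,\alpha_2$, incompatible in Heyting arithmetic, and consistent framed models $\mathcal E_1,\mathcal E_2$ such that

1. $\alpha_i$ holds in $\mathcal E_i$;
2. the $\Sigma_1$ sentence "there is a proof of $0$ in $\mathsf{CTT}$" holds in $\mathcal E_1$;
3. for every closed type $A$ of $\mathcal E_1$, either $A$ or $\neg A$ holds.

*Proof:* By Gödel's second theorem, adding the sentence in 2 to $\mathsf{CTT}$ gives a consistent theory $T$. Let $\alpha_i(e)$ say that machine $e$ on input $e$ halts with output $i$.

Suppose that for every $e$, the theory $T$ refutes $\alpha_1(e)$ or refutes $\alpha_2(e)$. Consider the machine which on input $e$ searches for such a refutation, and outputs $i$ if it first finds one of $\alpha_i(e)$. At its own index $e$, the refuted sentence is true, and hence provable in $T$. This is impossible. So for some $e$, each of the sentences $\alpha_i:=\alpha_i(e)$ is consistent with $T$.

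Let $\mathcal E_2$ be the term model of $T+\alpha_2$. For $\mathcal E_1$, start from $T+\alpha_1$ and run through all closed types $A$ in $\omega$ steps, including those which mention constants added on the way. If $\neg A$ has no closed term at that step, add a constant of type $A$. This preserves consistency, by abstraction over the constant. Let $\mathcal E_1$ be the term model of the union. Both models are framed by Lemma 3:3. ∎

By property 3, a closed type holds in $\mathcal E_1$ as soon as its double negation does.

### 5.2 Comprehension at the first leaf

Let $\mathcal G$ be glued from these leaves, and let $M$ be a closed ∈-structure in $\mathcal G$ satisfying each axiom of $\mathsf B$. Formulas are now interpreted in $M$, with points of $M$ as parameters. By Lemma 3:6, every set whose existence holds at the root is given by a point.

By Lemma 2:3 we have $\Vdash_i\alpha_i$, so each $\alpha_i$ is refuted at the other leaf. Hence neither holds at the root. The bounded formula $p:=\alpha_1\vee\alpha_2$ therefore holds at both leaves, while $\nVdash p$. Moreover, Lemma 3:6 gives, for every formula $\chi$,
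$$\Vdash\alpha_1\to\chi\quad\text{if and only if}\quad\Vdash_1\chi.\tag{†}$$

Let $I:=\{x\in\{\emptyset\}\mid\alpha_1\}$, and let $A$ be the set of functions from $I$ to $\omega$. For a formula $\psi(n)$ and a set $r$, put
$$\begin{aligned}
\psi[a]&:=\forall n\in\omega\,\bigl(\langle\emptyset,n\rangle\in a\to\psi(n)\bigr),\\
d(r)&:=\{n\in\omega\mid\exists a\in A\,(\langle\emptyset,n\rangle\in a\wedge\langle a,1\rangle\in r)\}.
\end{aligned}$$
If $M$ satisfies Fullness, fix a point $c$ which witnesses it for $A$ and $2$.

**Lemma 5:3.** Let $\psi(n)$ be a formula with points as parameters. Suppose either that $M$ satisfies Strong Collection, or that $M$ satisfies Fullness and $\psi$ is bounded. Then there is a point $r$ such that
$$\Vdash_1\ \forall n\in\omega\,\bigl((n\in d(r)\to\psi(n))\wedge(\psi(n)\to\neg\neg\,n\in d(r))\bigr).$$
In the second case, $r$ can be chosen with $\Vdash r\in c$.

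*Proof:* Put
$$\varphi(a,i):=(i=1\wedge\psi[a])\ \vee\ \bigl(i=0\wedge(p\vee(\neg\psi)[a])\bigr).$$
We claim that $\Vdash\forall a\in A\,\exists i\in2\ \varphi(a,i)$. At the leaves $p$ holds, so $i=0$ always works.

Let $a$ be a point with $\Vdash a\in A$. At the first leaf $I=\{\emptyset\}$, so $a$ has a single value $a(\emptyset)$. By Lemma 5:2(3), either $\Vdash_1\psi[a]$ or $\Vdash_1(\neg\psi)[a]$. Since $\langle\emptyset,n\rangle\in a$ implies $\alpha_1$, each of these formulas is equivalent to its own implication from $\alpha_1$. By (†), one of them holds at the root. The claim now follows from Lemma 3:6(3).

We obtain a point $r$ which, at the root, is a total relation from $A$ to $2$ all of whose pairs satisfy $\varphi$. In the first case, apply Strong Collection to the formula $\exists i\in2\,(y=\langle a,i\rangle\wedge\varphi(a,i))$. In the second case $\varphi$ is bounded, so it defines a subset of $A\times2$, and Fullness gives $r\in c$.

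Write $d:=d(r)$. If $\langle a,1\rangle\in r$ then $\psi[a]$, so $n\in d$ implies $\psi(n)$. It remains to show that $\Vdash_1\neg\exists n\in\omega\,\chi(n)$, where $\chi(n):=\psi(n)\wedge n\notin d$.

Suppose not. Then $\Vdash_1\exists n\in\omega\,\chi(n)$, by Lemma 5:2(3). Let $\lambda(n)$ say that $n$ is the least number satisfying $\chi$. By induction on $\omega$, the theory $\mathsf B$ proves that $\exists n\in\omega\,\chi(n)$ implies $\neg\neg\exists!n\,\lambda(n)$. Hence $\Vdash_1\exists!n\,\lambda(n)$, and (†) gives
$$\Vdash\forall x\in I\,\exists!n\,\lambda(n).$$
Replacement yields a point $a$ with $\Vdash a\in A$ and $\Vdash\lambda[a]$. In particular $\Vdash_1\chi(a(\emptyset))$.

Since $r$ is total at the root, either $\Vdash\langle a,1\rangle\in r$ or $\Vdash\langle a,0\rangle\in r$. The first gives $\Vdash_1a(\emptyset)\in d$. The second gives $\Vdash p\vee(\neg\psi)[a]$, and since $\nVdash p$, we get $\Vdash_1\neg\psi(a(\emptyset))$. Both contradict $\Vdash_1\chi(a(\emptyset))$. ∎

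### 5.3 The theorem

**Theorem 5:4.** In the model $\mathcal G$ of $\mathsf{HoTT}$, no closed ∈-structure satisfies all axioms of $\mathsf B$ and Strong Collection. No closed ∈-structure satisfies all axioms of $\mathsf B$ and Fullness, and hence none satisfies $\mathsf B$ and Subset Collection.

*Proof:* Suppose that $M$ satisfies one of the two theories. By Fact 5:1 and Proposition 4:2, fix a proof of $\mathrm{Con}(\mathsf{CTT})$ in $\mathsf Z_2^-$.

Translate second-order arithmetic into $M$ by the negative translation $\theta\mapsto\theta^N$. Numbers range over $\omega$, the formula $n\in X$ becomes $\neg\neg\,n\in X$, and $\vee,\exists$ are expressed by $\neg,\wedge,\forall$. Every $\theta^N$ is stable under double negation, and classical proofs translate to intuitionistic ones. The range of the set variables depends on the case.

With Strong Collection, they range over all subsets of $\omega$.

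With Fullness, they range over a set $Q$, defined as follows. Our proof uses finitely many instances of arithmetical comprehension. Each gives an operation which takes its parameters to $\{n\in\omega\mid\theta^N(n)\}$. Let $Q$ be the closure of $\{\emptyset\}\cup\{d(r)\mid r\in c\}$ under these operations. It exists by Replacement and recursion on $\omega$, so it is given by a point. In this case every $\theta^N$ is a bounded formula.

In both cases the translations of the basic axioms, of induction, and of the required instances of arithmetical comprehension follow from $\mathsf B$. Let $\theta(n)$ have no other free variable. Apply Lemma 5:3 to $\psi:=\theta^N$. Since $\theta^N$ is stable, we get
$$\Vdash_1\forall n\in\omega\,\bigl(\neg\neg\,n\in d(r)\leftrightarrow\theta^N(n)\bigr),$$
and $d(r)$ lies in the range of the set variables. So the translation of this instance of comprehension holds at the first leaf.

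It follows that $M$ satisfies $\mathrm{Con}(\mathsf{CTT})$ at the first leaf. By Lemmas 5:2(2) and 2:3, it also satisfies there that $\mathsf{CTT}$ has a proof of $0$. This contradicts the consistency of $\mathcal E_1$. ∎

**Corollary 5:5.** For no $k$ does $\mathsf{HoTT}$ prove that there merely exists an ∈-structure in $U_k$ satisfying $\mathsf B$ and Strong Collection, or one satisfying $\mathsf B$ and Subset Collection. In particular, it does not prove that CZF has a model.

*Proof:* By Lemma 3:6(2), such a proof would give a closed structure in $\mathcal G$ satisfying each axiom. ∎

**Remark 5:6.** With the axiom of choice, $V$ satisfies ZFC (Univalent Foundations Program 2013, Section 10.5). So the existence of these models is independent of $\mathsf{HoTT}$. Theorem 5:4 also excludes a fixed structure for which each axiom is proved separately.

## 6 Propositional resizing

By *resizing* we mean that every mere proposition, and each type $\mathrm{Prop}_{U_k}$ of mere propositions, is equivalent to a type in $U_0$. With resizing, $V$ has power sets and full Separation. These imply Subset Collection, so the second half of Theorem 5:4 cannot extend to this setting. In this section we show that Collection is still unavailable for well-founded structures.

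**Lemma 6:1.** If both leaves satisfy resizing, then so does $\mathcal G$.

*Proof:* By (∗), a glued type is equivalent to a type in $U_0$ if its first component and its fibres are. The fibres of a mere proposition are mere propositions. The fibres of $\mathrm{Prop}_{U_k}$ are equivalent to types $F(\mathrm{El})\,X\to\mathrm{Prop}_{U_k}$. Both are small in the simplicial model, since it satisfies excluded middle and $F$ takes countable values. ∎

We use the theorem of Mostowski (1961) on independent formulas, applied to $\mathsf{ZFC}^+$. It gives an arithmetical formula $\xi(n)$ such that every assignment of truth values to the sentences $\xi(0),\xi(1),\dots$ is consistent with $\mathsf{ZFC}^+$.

**Theorem 6:2.** There is a model of $\mathsf{HoTT}$ with resizing in which no closed well-founded ∈-structure satisfies all axioms of $\mathsf B$ and bounded Collection.

*Proof:* Let $\mathfrak M_1$ be a countable transitive model of $\mathsf{ZFC}^+$, of height $\eta$. Choose a well-order $\prec$ of the natural numbers of type $\eta+1$, and let $o(m)$ be the order type of the predecessors of $m$.

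Choose a countable model $\mathfrak M_2$ of $\mathsf{ZFC}^+$ with two properties. It disagrees with $\mathfrak M_1$ about $\xi(0)$. For standard $k,m$, it satisfies $\xi(\langle k,m\rangle+1)$ exactly when $k\prec m$. Let $\beta$ be whichever of $\xi(0)$ and $\neg\xi(0)$ holds in $\mathfrak M_2$.

Take as leaves the simplicial models inside $\mathfrak M_1$ and $\mathfrak M_2$. By Lemma 6:1, the glued model satisfies resizing. Suppose that $M$ is a closed well-founded ∈-structure in it, satisfying $\mathsf B$ and bounded Collection.

By Lemma 2:3, the arithmetic of $M$ at each leaf is that of $\mathfrak M_i$. By the same lemma and Lemma 3:6, every point which belongs to $\omega$ at the root is equal to a numeral. Define the bounded formulas
$$p:=\beta\vee\neg\beta,\qquad k\lhd m:=\beta\to\xi(\langle k,m\rangle+1).$$
Then $p$ holds at both leaves and not at the root. For numerals, Lemma 3:6(3) shows that $\Vdash k\lhd m$ exactly when $k\prec m$.

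Let $G(f)$ be the bounded formula saying that $f$ is a set of pairs with first coordinates in $\omega$, and that
$$\forall\langle m,z\rangle\in f\ \forall k\in\omega\ \bigl(k\lhd m\to p\vee\exists z'\in z\ \langle k,z'\rangle\in f\bigr).$$

*For each $m$ there are points $f,z$ with $\Vdash G(f)\wedge\langle m,z\rangle\in f$.* We use induction along $\prec$ in the metatheory. Let $a:=\{k\in\omega\mid k\lhd m\}$. Then
$$\Vdash\forall k\in a\ \exists f\,\bigl(G(f)\wedge(p\vee k\in\operatorname{dom}f)\bigr).$$
Indeed, at the leaves we can take $f=\emptyset$, and for points $k$ we have the induction hypothesis. Bounded Collection gives a point $b$ containing witnesses for all $k\in a$. Put
$$g:=\textstyle\bigcup\{f\in b\mid G(f)\},\qquad z:=\operatorname{ran}g,\qquad f:=g\cup\{\langle m,z\rangle\}.$$
Reasoning in $\mathsf B$, we have $G(g)$ and $\forall k\in a\,(p\vee k\in\operatorname{dom}g)$. Together these give $G(f)$.

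At the first leaf, $M$ is a Kan complex of $\mathfrak M_1$, and $\in$ induces a relation on its components which is well-founded in $\mathfrak M_1$. This relation has a rank function with values below $\eta$. For a point $z$, let $\rho(z)$ be the rank of its projection to the first leaf. Then $\Vdash z'\in z$ implies $\rho(z')<\rho(z)$.

*If $\Vdash G(f)\wedge\langle m,z\rangle\in f$, then $\rho(z)\geq o(m)$.* Again we use induction along $\prec$. Let $k\prec m$. Since $\Vdash k\lhd m$ and $\nVdash p$, there is a point $z'$ with $\Vdash z'\in z$ and $\Vdash\langle k,z'\rangle\in f$. Hence $\rho(z)>\rho(z')\geq o(k)$.

Taking $m$ with $o(m)=\eta$, we obtain a point of rank at least $\eta$. This is a contradiction. ∎

**Corollary 6:3.** $\mathsf{HoTT}$ with resizing does not prove that CZF or IZF has a well-founded model. It does not prove bounded Collection for the iterative sets of any universe $U_k$.

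*Proof:* Both theories contain $\mathsf B$ and bounded Collection, so Lemma 3:6(2) and Theorem 6:2 give the first claim. The iterative sets form a closed well-founded structure satisfying $\mathsf B$ (Gylterud 2016), which gives the second. ∎

**Remark 6:4.** We do not know whether $\mathsf{HoTT}$ with resizing proves that CZF has a model, if well-foundedness is not required. The argument of Section 5 needs a type theory weaker than $\mathsf Z_2$, and the argument of this section needs ranks at the first leaf.
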